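\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The sharp Sobolev range for Vlasov--Maxwell]{The sharp Sobolev range for the relativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $s>0$ and $\sigma\in\R$ for which the three-dimensional relativistic Vlasov--Maxwell system is locally well-posed for particle densities in $H^s(\R^6)$ with bounded momentum support and electromagnetic fields in $H^\sigma(\R^3)$. If $s>1$, $\sigma>\frac32$ and $|s-\sigma|\le1$, we prove existence, unconditional uniqueness and continuous dependence. In every other case, including the borderline ones, we prove norm inflation from arbitrarily small smooth data. The positive result allows unbounded particle and charge densities and fields which are not Lipschitz. Its proof combines a normal form for the linearised characteristic equations with an $L^2_tL^\infty_x$ estimate for velocity averages which loses no derivatives relative to free transport.
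\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the relativistic Vlasov--Maxwell system
\begin{equation}\label{e:RVM}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_pf=0,\\
\partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\qquad \dv E=\rho,\qquad \dv B=0,
\end{gathered}
\end{equation}
where $(x,p)\in\R^3\times\R^3$, $v=p/\langle p\rangle$ with $\langle p\rangle=(1+|p|^2)^{1/2}$, and
\[
\rho=\int_{\R^3}f\dd p,\qquad j=\int_{\R^3}vf\dd p.
\]
We write $F=(E,B)$. Global weak solutions were constructed by DiPerna and Lions \cite{DL}. Classical solutions persist while the momenta remain bounded, by a theorem of Glassey and Strauss \cite{GS}, and a proof of global regularity for large smooth data is given in the recent preprint \cite{OpenAI}. Our question is how much Sobolev regularity is needed for the system to be well-posed.

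Let $X^{s,\sigma}_R$ be the space of real pairs $(f,F)\in H^s(\R^6)\times H^\sigma(\R^3;\R^6)$ which satisfy the two divergence constraints and for which $f=0$ when $|p|>R$. It carries the norm
\[
\|(f,F)\|_{s,\sigma}=\|f\|_{H^s}+\|F\|_{H^\sigma}.
\]
We call data and solutions \emph{smooth} if they belong to every Sobolev space $H^n$ and have bounded momentum support, locally uniformly in time.

The local Sobolev theory of Vlasov--Maxwell systems goes back to Wollman \cite{Wollman}, Asano \cite{Asano} and Degond \cite{Degond}; see also \cite{LS}. It rests on energy estimates which use a Lipschitz bound on $F$, and so requires at least $\sigma>\frac52$. Our first theorem lowers this by a full derivative.

\begin{theorem}\label{t:wp}
Suppose
\begin{equation}\label{e:range}
s>1,\qquad \sigma>\tfrac32,\qquad |s-\sigma|\le1.
\end{equation}
For all $M,R\ge1$ there are $T>0$ and $C_0<\infty$ such that the following hold.
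\begin{enumerate}
\item Each datum in $X_R^{s,\sigma}$ of norm at most $M$ gives rise to a solution of \eqref{e:RVM} in $C([0,T];X^{s,\sigma}_{R+1})$ of norm at most $C_0$. The solution is smooth if the datum is smooth.
\item The solution depends continuously on the datum in these spaces.
\item For any $T',R'>0$, two distributional solutions in $C([0,T'];X^{s,\sigma}_{R'})$ with the same datum coincide.
\end{enumerate}
\end{theorem}

No sign or integrability condition is imposed on $f$. The initial density may be unbounded when $s\le3$, and its charge density may be unbounded when $s\le\frac32$. The second theorem shows that no part of \eqref{e:range} can be relaxed.

\begin{theorem}\label{t:ip}
Let $s>0$ and $\sigma\in\R$, and suppose \eqref{e:range} fails. For every $\eps>0$ there are $t_0\in(0,\eps]$ and a smooth solution of \eqref{e:RVM} on $[0,t_0]$ such that $f(0)$ is nonnegative and compactly supported in $\{|p|\le1\}$, and
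\[
\|(f,F)(0)\|_{s,\sigma}\le\eps,\qquad \|(f,F)(t_0)\|_{s,\sigma}\ge\eps^{-1}.
\]
\end{theorem}

In particular, for $s>0$ the system is locally well-posed in $H^s\times H^s$ if and only if $s>\frac32$. To our knowledge, the optimal range had not been determined before, even on this diagonal.

The closest earlier work on \eqref{e:RVM} is that of Cheverry and Ibrahim \cite{CI}, who obtain local existence and uniqueness for data in $L^\infty\times H^1$ with bounded momentum support. Their result admits rougher fields, but it assumes a bounded density and is set in a topology which does not measure derivatives of $f$. The proof of Theorem \ref{t:ip} shows that smallness of the field in $H^1$, or even in $H^{3/2}$, is not enough to control the $H^s$ norm of $f$ for any $s>0$.

For the electrostatic model, the Vlasov--Poisson system, Jeong and Tae \cite{JT} proved local well-posedness in $H^s\cap L^1$ for $s>\frac54$ in three dimensions, and raised the question of the optimal exponent. Further low regularity results for that system appear in \cite{CJNT}, \cite{Nguyen} and \cite{Tae}. The exponent $\frac54$ comes from treating the force as a source term in an averaging lemma, which gains a quarter of a derivative. We reach $s>1$, in the presence of the full Maxwell field, by averaging along the true characteristics.

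Several known ideas enter the proofs. That particles move more slowly than light has been exploited since \cite{GS}; see in particular \cite{KS} and \cite{BGP1}. The resulting gain of one derivative for the field is the nonresonant smoothing of Bouchut, Golse and Pallard \cite{BGP2}, and Lemma \ref{l:field} is a version of it. We use the same nonresonance on the particle side through a normal form in the spirit of Shatah \cite{Shatah}. Mixed-norm smoothing estimates for velocity averages of $L^2$ data were proved by duality in \cite{BBGL} for free transport. We too estimate the dual operator in $L^2$, but we do so using dispersion, as in Castella and Perthame \cite{CP}. The change from momentum to position along characteristics goes back to Bardos and Degond \cite{BD}, and is used at low regularity in \cite{Nguyen}. Finally, two of our four counterexamples follow the scheme of Bourgain and Li \cite{BL}, in which one creates a large deformation of the flow and then adds a perturbation at a much finer scale.

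\section{Overview and organisation}

\subsection*{Section \ref{s:pre}} We fix notation and collect standard facts on smooth solutions, products and the wave equation.

\subsection*{Section \ref{s:normal}} We write $D_xK$, where $K$ is the Lorentz force, as a free transport derivative of a bounded matrix plus a remainder with the regularity of $(\rho,j)$. This gives Lipschitz bounds for the characteristic flow, and Sobolev bounds for the transport equation, without a Lipschitz bound on $F$ (Proposition \ref{p:flow}).

\subsection*{Section \ref{s:avg}} We prove the $L^2_tL^\infty_x$ estimate for velocity averages which controls the remainder (Proposition \ref{p:avg}). We also record the smoothing estimate for the field.

\subsection*{Section \ref{s:wp}} We combine these linear estimates to prove Theorem \ref{t:wp}.

\subsection*{Section \ref{s:ip}} We prove Theorem \ref{t:ip}, with one construction for each side of the region \eqref{e:range}. The condition $\sigma>\frac32$ is forced by magnetic shear, and the condition $s>1$ by a stream of particles which keeps focusing at one point.

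\section{Notation and preliminaries}\label{s:pre}

\subsection{Notation}
We write $z=(x,p)$ and $\cT=\partial_t+v\cdot\nabla_x$. The matrix $V=D_pv$ is symmetric and positive definite, and all its derivatives are bounded. Time norms are taken over $[0,T]$, where always $T\le1$. Constants implicit in $\lesssim$ may depend on $R$, on the exponents and on fixed symbols and cut-off functions; further dependence is indicated where it occurs.

The Littlewood--Paley projections in $x$ are denoted by $P_\lambda$, $\lambda=1,2,4,\dots$. The symbol $\varphi_1$ of $P_1$ is radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$.

Given $R$, fix a smooth function $\chi(p)$ which equals $1$ for $|p|\le R+1$ and vanishes for $|p|\ge R+2$. Set
\[
K=\cK(p)F:=\chi(p)(E+v\times B),\qquad L=\cT+K\cdot\nabla_p.
\]
For $f$ supported in $\{|p|\le R+1\}$, the Vlasov equation may be written either as $Lf=0$ or as $\cT f=-\dv_p(Kf)$.

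Let $\cS^b$ be the class of smooth, possibly matrix-valued, symbols $m(\xi,p)$ supported in $\{|p|\le R+2\}$ with $|\partial_\xi^\alpha\partial_p^\beta m|\le C_{\alpha\beta}\langle\xi\rangle^{b-|\alpha|}$. Each defines a Fourier multiplier $m(D,p)$ in $x$ and a velocity average
\[
\rho_m[f]=\int_{\R^3}m(D,p)f\dd p.
\]

Maxwell's evolution equations read $\partial_tF=\cM F-J$, where $J=(j,0)$ and $\cM$ has the symbol
\[
\cM(\xi)(E,B)=(i\xi\times B,-i\xi\times E).
\]
Let $\Pi_\pm(\xi)$ and $\Pi_0(\xi)$ be the orthogonal projections onto the eigenspaces for $\pm i|\xi|$ and $0$. They are smooth and homogeneous of degree zero for $\xi\neq0$. The constraints say that $\Pi_0F$ is the \emph{Coulomb field} $(\nabla\Delta^{-1}\rho,0)$.

For $r\ge0$ and a function $h$ on $\R^6$, let $\|h\|_{Z^r}$ be the larger of the norms of multiplication by $h$ on $L^2(\R^6)$ and on $H^r(\R^6)$. Then $Z^r$ is a Banach algebra. Its norm dominates the $L^\infty$ norm and, by interpolation, the multiplier norm on $H^a$ for $0\le a\le r$.

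\subsection{Preliminary observations}
Smooth data are dense in $X^{s,\sigma}_R$. Indeed, the constraints are preserved when $f$ and $F$ are mollified in $x$ with the same kernel, and when $f$ is replaced by $\theta^3f(x,\theta p)$ with $\theta>1$ and then mollified in $p$.

A smooth datum has a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then either the momentum support or $\|(f,F)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$. This is the classical local theory cited above. After inserting the cut-off $\chi$, it follows from the usual energy inequality
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|(f,F)\|_{n,n}\lesssim\big(1+\|(f,F)\|_{W^{1,\infty}}\big)\|(f,F)\|_{n,n}\qquad(n\ge5).
\]
The radius of the momentum support grows at a rate of at most $\|E(t)\|_{L^\infty}$.

We use the Strichartz estimates on $\R^{1+3}$ (see \cite{KT}) in the form
\begin{equation}\label{e:Str}
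\|e^{\pm it|D|}u\|_{L^b_tL^q_x}\lesssim\|u\|_{\dot H^{1-2/q}},\qquad \tfrac1b+\tfrac1q=\tfrac12,\quad 2\le q<\infty.
\end{equation}

\begin{lemma}\label{l:mult}
Let $Y=H^\kappa(\R^3)$ with $\kappa>\frac32$ and $0\le r\le\kappa$, or let $Y=B^r_{3/r,1}(\R^3)$ with $0<r<\frac32$. Then, for $m\in\cS^0$ and $u=u(x)$,
\[
\|m(D,p)u\|_{Z^r}\lesssim\|u\|_Y.
\]
\end{lemma}

\begin{proof}
Expand $m$ in a Fourier series in $p$ on a large cube, and multiply each term by a fixed cut-off in $p$. The coefficients are symbols of order zero in $\xi$ with rapidly decreasing seminorms, and such symbols act boundedly on $Y$. The $Z^r$ norms of the factors depending on $p$ grow polynomially. It therefore suffices to show $\|u\|_{Z^r}\lesssim\|u\|_Y$.

Since $H^r(\R^6)=L^2_pH^r_x\cap L^2_xH^r_p$ and $Y\subset L^\infty$, this reduces to the product law $Y\cdot H^r(\R^3)\subset H^r(\R^3)$. For $Y=H^\kappa$ this is standard. For the Besov space, use Bony's decomposition of $uh$ (see \cite[Chapter 2]{BCD}). As $r>0$, all terms are controlled by $\|u\|_{L^\infty}\|h\|_{H^r}$, except those in which $u$ has much the higher frequency. These contribute at most a multiple of
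\[
\sum_\lambda\lambda^r\|P_\lambda u\|_{L^{3/r}}\|h\|_{L^{6/(3-2r)}}\lesssim\|u\|_Y\|h\|_{H^r}.\qedhere
\]
\end{proof}

\section{Linear estimates I : The characteristic flow}\label{s:normal}

In this section $(F,\rho,j)$ is any smooth solution of Maxwell's equations, including the constraints, on $[0,T]$.

\subsection{A normal form}
On the support of $\chi$ we have $|v\cdot\xi\pm|\xi||\gtrsim|\xi|$. Hence, for $k=1,2,3$,
\[
m_k(\xi,p)=(1-\varphi_1(\xi))\sum_\pm\frac{\xi_k}{v\cdot\xi\pm|\xi|}\,\cK(p)\Pi_\pm(\xi)
\]
belongs to $\cS^0$. Let $Q$ be the $3\times3$ matrix whose $k$th column is $m_k(D,p)F$. It is real, since $\Pi_\pm(-\xi)=\overline{\Pi_\mp(\xi)}$. Define $S$ by
\begin{equation}\label{e:QS}
D_xK=\cT Q+S.
\end{equation}
The spatial Fourier transform of $\cT\Pi_\pm F$ is $i(v\cdot\xi\pm|\xi|)\Pi_\pm\widehat F-\Pi_\pm\widehat J$. Thus the $k$th column of $S$ is
\[
\cK\,\partial_kP_1F+\cK\,(1-P_1)(\partial_k\nabla\Delta^{-1}\rho,0)+m_k(D,p)J.
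\]
For $\kappa>\frac32$, $0\le r\le\kappa$, and any space $Y$ permitted for this $r$ in Lemma \ref{l:mult}, we obtain
\begin{equation}\label{e:coeff}
\|(K,D_pK,Q,D_pQ)\|_{Z^r}\lesssim\|F\|_{H^\kappa},\qquad
\|S\|_{Z^r}\lesssim\|F\|_{H^\kappa}+\|(\rho,j)\|_Y.
\end{equation}
These bounds are linear, so they also apply to differences.

Let $\Phi_{t,t'}$ be the flow of the vector field $(v,K)$ from time $t'$ to time $t$. A tangent vector $(y,w)$ along a trajectory satisfies
\[
\dot y=Vw,\qquad \dot w=(D_xK)y+(D_pK)w.
\]
Put $\pi=w-Qy$. The derivative of $Q$ along the trajectory is $\cT Q+K\cdot\nabla_pQ$, so \eqref{e:QS} gives
\begin{equation}\label{e:A}
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}y\\ \pi\end{pmatrix}=A\begin{pmatrix}y\\ \pi\end{pmatrix},\qquad
A=\begin{pmatrix}VQ&V\\ S-K\cdot\nabla_pQ+\Gamma Q&\Gamma\end{pmatrix},
\end{equation}
where $\Gamma=D_pK-QV$. The matrix $D_xK$ no longer appears.

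If $Lf=0$, then $\nabla_xf\cdot y+\nabla_pf\cdot w$ is constant along trajectories. This quantity equals $g\cdot(y,\pi)$, where
\[
g=(g_1,g_2)=(\nabla_xf+Q^{\mathsf T}\nabla_pf,\ \nabla_pf).
\]
As the tangent vector is arbitrary, it follows that
\begin{equation}\label{e:g}
Lg=-A^{\mathsf T}g.
\end{equation}

\subsection{Propagation of regularity and dispersion}
Let $U(t,t')h=h\circ\Phi_{t',t}$ be the propagator of $L$. Our hypothesis is that, for some $\kappa>\frac32$ and $0\le r\le\kappa$,
\begin{equation}\label{e:hyp}
\|F\|_{L^\infty_tH^\kappa}+\|S\|_{L^1_tZ^r}\le N.
\end{equation}
Whenever it is assumed, implicit constants may depend on $N$. By \eqref{e:coeff}, every term in $A$ other than $S$ is then bounded in $L^\infty_tZ^r$, and $\|A\|_{L^1_tZ^r}\lesssim1$.

\begin{proposition}\label{p:flow}
Assume \eqref{e:hyp}, and let $t,t'\in[0,T]$.
\begin{enumerate}
\item We have $\|D\Phi_{t,t'}\|_{L^\infty}\lesssim1$.
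\item We have $\|U(t,t')h\|_{H^a}\lesssim\|h\|_{H^a}$ for $0\le a\le r+1$.
\item Let $X_{t,t'}$ be the spatial component of $\Phi_{t,t'}$. There is $T_0=T_0(N,R)>0$ such that, if $T\le T_0$, then for all $x\in\R^3$ and $u\in L^1(\R^3)$,
\[
\int_{|p|\le R+2}|u(X_{t,t'}(x,p))|\dd p\lesssim|t-t'|^{-3}\|u\|_{L^1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{e:A}, Gronwall's inequality and the boundedness of $Q$. It applies also to the inverse map $\Phi_{t',t}$, so the Jacobian is comparable to $1$. This gives (2) for $a=0$.

Suppose (2) holds for some $a\in[0,r]$, and let $f$ be a smooth solution of $Lf=0$. Duhamel's formula for \eqref{e:g} and Gronwall's inequality give $\|g(t)\|_{H^a}\lesssim\|g(t')\|_{H^a}$. Since $Q$ is bounded in $Z^r$, we have $\|f\|_{H^{a+1}}\sim\|f\|_{L^2}+\|g\|_{H^a}$. So (2) holds for $a+1$. Starting from $a=0$, this step and interpolation cover $[0,r+1]$.

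For (3), take $y(t')=0$ and $\pi(t')=w_0$ with $|w_0|=1$. By (1), $|y|+|\pi|\lesssim1$. The first row of \eqref{e:A} gives $|y(t)|\lesssim|t-t'|$. The second row then gives $|\pi(t)-w_0|\lesssim|t-t'|$, because $S$ multiplies only $y$. The momentum changes by $O(|t-t'|)$. Returning to the first row, we find
\[
D_pX_{t,t'}(x,p)=(t-t')V(p)+O(|t-t'|^2).
\]
Regard $(t-t')^{-1}X_{t,t'}$ as a function of $v$ on the ball $\{v(p):|p|\le R+2\}$. Its derivative is $I+O(T)$. As the ball is convex, this function is injective with Jacobian comparable to $1$ when $T$ is small. A change of variables gives (3).
\end{proof}

\section{Linear estimates II : Velocity averages}\label{s:avg}

\subsection{A mixed-norm estimate}
At a fixed time, Bernstein's inequality bounds $P_\lambda\rho_m[f]$ in $L^\infty_x$ by $\lambda^{3/2-a}\|f\|_{H^a}$. Integration in time gains half a derivative.

\begin{proposition}\label{p:avg}
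Assume \eqref{e:hyp} and $T\le T_0$. For $m\in\cS^0$ and $0\le a\le1+\min\{r,\frac12\}$,
\begin{equation}\label{e:avg}
\|P_\lambda\rho_m[f]\|_{L^2_tL^\infty_x}\lesssim\lambda^{1-a}\big(\|f(0)\|_{H^a}+\|Lf\|_{L^1_tH^a}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Duhamel's formula, Minkowski's inequality and Proposition \ref{p:flow}(2), it suffices for each $a$ to consider smooth solutions of $Lf=0$.

We begin with $a=0$. The kernel of $P_\lambda m(D,p)$ is bounded, uniformly in $p$, by a multiple of $\omega_\lambda(x)=\lambda^3\langle\lambda x\rangle^{-4}$. Let $t\mapsto x(t)$ be measurable, let $c\ge0$ satisfy $\|c\|_{L^2_t}=1$, and put
\[
e_t(x,p)=\omega_\lambda(x(t)-x)\mathbf 1_{|p|\le R+2}.
\]
Since the Jacobian of the flow is comparable to $1$,
\[
\int_0^Tc(t)\,|P_\lambda\rho_m[f](t,x(t))|\dd t\lesssim\|f(0)\|_{L^2}\bigg\|\int_0^Tc(t)\,e_t\circ\Phi_{t,0}\dd t\bigg\|_{L^2}.
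\]
We expand the square of the last norm. By Proposition \ref{p:flow}(3) and the bounds $\|\omega_\lambda\|_{L^1}\lesssim1$ and $\omega_\lambda\le\lambda^3$,
\begin{align*}
\langle e_t\circ\Phi_{t,0},e_{t'}\circ\Phi_{t',0}\rangle
&\lesssim\int_{\R^3}\omega_\lambda(x(t')-x)\int_{|p|\le R+2}\omega_\lambda\big(x(t)-X_{t,t'}(x,p)\big)\dd p\dd x\\
&\lesssim\min\{\lambda^3,|t-t'|^{-3}\}.
\end{align*}
The right-hand side has integral $O(\lambda^2)$ in either time variable, so by Schur's test the norm is $O(\lambda)$. Taking the supremum over $c$ and $x(\cdot)$ proves the case $a=0$.

Next, suppose \eqref{e:avg} holds for some $a\in[0,\min\{r,\frac12\}]$. We deduce it for $a+1$. The case $\lambda=1$ follows from Bernstein's inequality, so let $\lambda>1$. Integrating by parts in $p$,
\[
\partial_{x_k}\rho_m[f]=\rho_m[(g_1)_k]+\sum_{i=1}^3\Big(\rho_{\partial_{p_i}m}[Q_{ik}f]+\rho_m[(\partial_{p_i}Q_{ik})f]\Big).
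\]
By \eqref{e:g} and Proposition \ref{p:flow}(2),
\[
\|g(0)\|_{H^a}+\|Lg\|_{L^1_tH^a}\lesssim\|f(0)\|_{H^{a+1}},
\]
so the assumed estimate applies to the first term. By \eqref{e:coeff}, $Q$ and $D_pQ$ are bounded in $Z^1$. The sum is therefore bounded in $L^\infty_tH^1_x$ by a multiple of $\|f(0)\|_{H^1}$, and we apply Bernstein's inequality to it. Altogether,
\[
\lambda\|P_\lambda\rho_m[f]\|_{L^2_tL^\infty_x}\lesssim(\lambda^{1-a}+\lambda^{1/2})\|f(0)\|_{H^{a+1}}.
\]
As $a\le\frac12$, this is \eqref{e:avg} for $a+1$.

This step gives the case $a=1$, interpolation gives $0\le a\le1$, and a second use of the step gives the remaining range.
\end{proof}

\subsection{Nonresonant smoothing of the field}
Define $\gamma\in\cS^{-1}$, with values in $\mathbb C^6$, by
\[
\gamma(\xi,p)=-i\chi(p)(1-\varphi_1(\xi))\,\frac{(\xi-(v\cdot\xi)v,\ v\times\xi)}{|\xi|^2-(v\cdot\xi)^2}.
\]
Apart from the cut-offs, this is the field of a charge moving with constant velocity $v$.

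\begin{lemma}\label{l:field}
Let $f,G\in C_tL^2$ be supported in $\{|p|\le R+1\}$ and satisfy $\cT f=-\dv_pG$. Let $F\in C_tH^1$ solve Maxwell's equations, including the constraints, with the charge and current of $f$. Then, for $a\ge0$ and $2\le q<\infty$,
\begin{align}
\|F-e^{t\cM}F(0)\|_{L^\infty_tH^{a+1}}&\lesssim\|f\|_{L^\infty_tH^a}+\|G\|_{L^1_tH^a},\label{e:gain}\\
\|F-\rho_\gamma[f]\|_{L^2_tL^q_x}&\lesssim\|F(0)\|_{H^1}+\|f\|_{L^\infty_tL^2}+\|G\|_{L^1_tL^2}.\label{e:fieldStr}
\end{align}
\end{lemma}

\begin{proof}
A direct computation gives $(iv\cdot\xi+\cM(\xi))\gamma=\chi(1-\varphi_1)(v,0)$. Hence $H=F-\rho_\gamma[f]$ satisfies
\[
(\partial_t-\cM)H=-P_1J-\sum_{i=1}^3\rho_{\partial_{p_i}\gamma}[G_i].
\]
For $m\in\cS^{-1}$ we have $\|\rho_m[h]\|_{H^{a+1}}\lesssim\|h\|_{H^a}$. Since $e^{t\cM}$ is unitary, \eqref{e:gain} follows from Duhamel's formula.

The same formula and \eqref{e:Str} bound $\Pi_\pm H$ by the right-hand side of \eqref{e:fieldStr}. The electric and magnetic parts of $H$ have divergence $P_1\rho$ and $0$. Thus $\Pi_0H$ has Fourier support in $\{|\xi|\le2\}$, and its $L^q$ norm is controlled by $\|H\|_{L^2}$.
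\end{proof}

\section{Proof of Theorem \ref{t:wp}}\label{s:wp}

Assume \eqref{e:range} and fix
\[
r=s-1,\qquad \kappa=\min\{\sigma,s+\tfrac12\}.
\]
Then $\kappa>\frac32$, $0<r\le\kappa$ and $\sigma-1\le\min\{s,\kappa\}$. If $s\le\frac32$, let $Y=B^r_{3/r,1}$. If $s>\frac32$, let $Y=H^{s'}$ with $\max\{\frac32,r\}<s'<s$. In both cases \eqref{e:coeff} holds. Implicit constants may now depend on $M$.

\subsection{Uniform bounds for smooth solutions}

\begin{proposition}\label{p:apriori}
There are $T>0$ and $C_0\ge M$ with the following property. Every smooth datum in $X^{s,\sigma}_R$ of norm at most $M$ has a smooth solution in $C([0,T];X^{s,\sigma}_{R+1})$ of norm at most $C_0$. This solution satisfies \eqref{e:hyp} with $N=M+2$, and
\begin{equation}\label{e:tail}
\|P_\lambda(\rho,j)\|_{L^2_tY}\lesssim\lambda^{-\theta}
\end{equation}
for some $\theta>0$ depending only on the exponents.
\end{proposition}

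\begin{proof}
Let $T\le T_0(N,R)$, and suppose \eqref{e:hyp} holds on $[0,T']$, where $T'\le T$ and $T'<T^*$. We work on this interval. Since $\|E\|_{L^\infty}\lesssim N$, the momentum support stays in $\{|p|\le R+1\}$ if $T$ is small. Thus $Lf=0$, $\rho=\rho_\chi[f]$ and $j=\rho_{\chi v}[f]$. Proposition \ref{p:flow} gives
\[
\|f\|_{L^\infty_tH^s}\lesssim1,\qquad \|P_\lambda(\rho,j)\|_{L^\infty_tL^2_x}\lesssim\lambda^{-s}.
\]
This proves \eqref{e:tail} when $s>\frac32$. When $s\le\frac32$, Proposition \ref{p:avg} with $a=s$ gives $\|P_\lambda(\rho,j)\|_{L^2_tL^\infty_x}\lesssim\lambda^{-r}$. By H\"older's inequality,
\[
\|P_\lambda(\rho,j)\|_{L^2_tL_x^{3/r}}\lesssim\lambda^{-r-2r/3},
\]
which is \eqref{e:tail} with $\theta=2r/3$. In either case \eqref{e:coeff} yields $\|S\|_{L^1_tZ^r}\lesssim T^{1/2}$.

For $0\le a\le\min\{s,\kappa\}$ we have $\|Kf\|_{H^a}\lesssim1$. Duhamel's formula and \eqref{e:gain} give, respectively,
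\begin{equation}\label{e:two}
\|F-e^{t\cM}F(0)\|_{L^\infty_tH^a}\lesssim T,\qquad \|F-e^{t\cM}F(0)\|_{L^\infty_tH^{a+1}}\lesssim1.
\end{equation}
Taking $a=\kappa-\frac12$ and interpolating, we get $\|F\|_{L^\infty_tH^\kappa}\le M+O(T^{1/2})$. For small $T$, the left-hand side of \eqref{e:hyp} is therefore at most $M+1$. It is continuous in $T'$ and at most $M$ when $T'=0$. So all these bounds hold on $[0,T]\cap[0,T^*)$. Taking $a=\sigma-1$ in \eqref{e:two} bounds $F$ in $H^\sigma$.

It remains to exclude $T^*\le T$. Here bounds may depend on higher norms of the datum. By Proposition \ref{p:flow}(1), $f$ is bounded in $H^1\cap W^{1,\infty}$ on $[0,T^*)$. Hence $(\rho,j)$ is bounded in $W^{1,4}\subset B^{3/4}_{4,1}$. By \eqref{e:coeff}, hypothesis \eqref{e:hyp} holds with $r=\frac34$ and some finite $N$, so $f$ is bounded in $H^{7/4}$. We use here that Proposition \ref{p:flow}(2) does not need $T\le T_0$.

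If $f$ is bounded in $H^a$ with $a>\frac32$, then so are $\rho$, $j$ and $F$. Then \eqref{e:hyp} holds with $r=\kappa=a$, and $f$ is bounded in $H^{a+1}$. Thus all Sobolev norms are bounded on $[0,T^*)$, contradicting the continuation criterion.
\end{proof}

\subsection{A difference estimate}

\begin{lemma}\label{l:diff}
After decreasing $T=T(M,R)$, the following holds. Let $(f,F)$ be as in Proposition \ref{p:apriori}, and let $(f',F')\in C([0,T];X^{s,\sigma}_{R+1})$ be any solution of norm at most $C_0$. Then $\delta f=f-f'$ and $\delta F=F-F'$ satisfy
\[
\|\delta f\|_{L^\infty_tL^2}+\|\delta F\|_{L^\infty_tH^1}\lesssim d_0:=\|\delta f(0)\|_{L^2}+\|\delta F(0)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $K$ and $L$ belong to the smooth solution, and put $\delta K=\cK\,\delta F$. Then
\[
L\,\delta f=-\delta K\cdot\nabla_pf',\qquad \cT\delta f=-\dv_p\delta G,\qquad \delta G=K\,\delta f+\delta K\,f'.
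\]
Duhamel's formula is valid for the first equation, because $L$ has smooth coefficients and $\delta f\in C_tH^1\cap C_t^1L^2$.

Fix a finite $q\ge\max\{4,3/r\}$. Sobolev embedding in $x$ gives $\|\delta K\,h\|_{L^2}\lesssim\|\delta F\|_{L^q}\|h\|_{H^r}$. Set
\[
d=d_0+T^{1/2}\|\delta F\|_{L^2_tL^q_x},
\]
which is finite since $\sigma>\frac32$. Then $\|L\,\delta f\|_{L^1_tL^2}\lesssim d$, and consequently
\[
\|\delta f\|_{L^\infty_tL^2}+\|\delta G\|_{L^1_tL^2}\lesssim d.
\]
Since $\langle\xi\rangle\gamma\in\cS^0$, Proposition \ref{p:avg} with $a=0$ and Plancherel's theorem give
\[
\|P_\lambda\rho_\gamma[\delta f]\|_{L^2_tL^\infty_x}\lesssim d,\qquad \|P_\lambda\rho_\gamma[\delta f]\|_{L^2_tL^2_x}\lesssim\lambda^{-1}d.
\]
Interpolating and summing in $\lambda$, we obtain $\|\rho_\gamma[\delta f]\|_{L^2_tL^q_x}\lesssim d$. By \eqref{e:fieldStr}, $\|\delta F\|_{L^2_tL^q_x}\lesssim d$. Thus $d\le d_0+O(T^{1/2})d$, and $d\le2d_0$ for small $T$. Finally, \eqref{e:gain} with $a=0$ bounds $\delta F$ in $L^\infty_tH^1$.
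\end{proof}

\subsection{Convergence in the full norm}

\begin{proposition}\label{p:conv}
Let $(f_n,F_n)$ be solutions as in Proposition \ref{p:apriori} whose data converge in $X^{s,\sigma}_R$. Then $(f_n,F_n)$ converges in $C([0,T];X^{s,\sigma}_{R+1})$. If the limiting datum is smooth, then the flows and their first derivatives converge uniformly to those of the limiting solution.
\end{proposition}

\begin{proof}
By Lemma \ref{l:diff} and interpolation, $f_n$ is Cauchy in $C_tH^a$ for every $a<s$. Let $\delta$ denote the difference of two terms of the sequence. For $0\le a\le\min\{s,\kappa\}$, estimates \eqref{e:gain} and \eqref{e:coeff} give
\begin{equation}\label{e:dF}
\|\delta F(t)\|_{H^{a+1}}\lesssim\|\delta F(0)\|_{H^{a+1}}+\|\delta f\|_{L^\infty_tH^a}+\int_0^t\|\delta F(t')\|_{H^\kappa}\dd t'.
\end{equation}
Taking $a=\kappa-1<s$ and using Gronwall's inequality, we see that $F_n$ converges in $C_tH^\kappa$. Also $(\rho_n,j_n)$ converges in $L^2_tY$, since each dyadic piece converges and \eqref{e:tail} controls the tails uniformly. By \eqref{e:coeff},
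\begin{equation}\label{e:coeffconv}
K_n\text{ and }Q_n\text{ converge in }C_tZ^r,\qquad A_n\to A\text{ in }L^1_tZ^r
\end{equation}
for some $A$.

For smooth $h$, Duhamel's formula gives
\[
\|(U_n-U_{n'})(t,t')h\|_{L^2}\lesssim\|K_n-K_{n'}\|_{L^\infty}\|h\|_{H^1}.
\]
The $U_n$ are uniformly bounded on $H^r$ and on $H^{r+1}$. By interpolation and density, for every $h\in H^r$ the sequence $U_n(t,t')h$ converges in $H^r$, uniformly in $t,t'$. The limit $U(t,t')$ is bounded and strongly continuous on $H^r$.

The functions $g_n$ in \eqref{e:g} satisfy
\[
g_n(t)=U_n(t,0)g_n(0)-\int_0^tU_n(t,t')A_n^{\mathsf T}g_n(t')\dd t',
\]
and $g_n(0)$ converges in $H^r$. Let $g\in C_tH^r$ solve the same linear integral equation with $U$, $A$ and $\lim g_n(0)$. Subtracting and using dominated convergence,
\[
\|(g_n-g)(t)\|_{H^r}\lesssim o(1)+\int_0^t\|A_n(t')\|_{Z^r}\|(g_n-g)(t')\|_{H^r}\dd t',
\]
where $o(1)$ is uniform in $t$. Hence $g_n\to g$ in $C_tH^r$. By \eqref{e:coeffconv}, $\nabla_zf_n$ converges in $C_tH^r$, so $f_n$ converges in $C_tH^s$. Now \eqref{e:dF} with $a=\sigma-1$ shows that $F_n$ converges in $C_tH^\sigma$.

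If the limiting datum is smooth, we may interlace it with the sequence. The limits in \eqref{e:coeffconv} are then the coefficients of a smooth solution, and so are Lipschitz. By Gronwall's inequality the flows converge uniformly. Therefore the matrices $A_n$, evaluated along the respective flows, converge in $L^1_tL^\infty$. The convergence of the derivatives follows from \eqref{e:A} and the uniform convergence of $Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wp}]
Approximate the datum by smooth data in $X_R^{s,\sigma}$ of norm at most $M$. By Proposition \ref{p:conv}, the solutions converge to a solution of \eqref{e:RVM}, and the limit does not depend on the approximation. This proves (1).

Given a convergent sequence of data, approximate the $n$th datum by a smooth one so that both the data and the solutions are within $1/n$ of each other. Proposition \ref{p:conv} then gives (2).

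For (3), take $R\ge R'$ and let $M$ bound both solutions on $[0,T']$. By Lemma \ref{l:diff}, each is the limit of the same sequence of smooth solutions on $[0,\min\{T,T'\}]$. Repeating this finitely many times covers $[0,T']$.
\end{proof}

\section{Proof of Theorem \ref{t:ip}}\label{s:ip}

If $s>0$ and \eqref{e:range} fails, then $(s,\sigma)$ falls under one of the four cases below. We may assume $\eps\le\frac18$, and it suffices to find data of norm $O(\eps)$. We shall use that, for $a\ge0$ and $f$ supported in a fixed ball of $\R^6$, the Coulomb field satisfies
\begin{equation}\label{e:Coulomb}
\|\nabla\Delta^{-1}\rho\|_{H^{a+1}}\lesssim\|\rho\|_{L^1}+\|\rho\|_{H^a}\lesssim\|f\|_{H^a}.
\end{equation}

\subsection{The case $s>1$ and $\sigma\le\frac32$}
Let $b$ be a real divergence-free Schwartz vector field with $b(0)\ne0$ and Fourier support in $\{1\le|\xi|\le2\}$. Set
\[
B_0(x)=\eps\sum_{k=1}^nk^{-1}b(2^kx).
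\]
Then $\|B_0\|_{H^{3/2}}\lesssim\eps$ and $|B_0(0)|\gtrsim\eps\log n$. Consider the vacuum solution $\bar f=0$, $\bar F=e^{t\cM}(0,B_0)$. By \eqref{e:Str} with $q=4$ and the embedding $W^{1,4}\subset L^\infty$, we have $\|\bar F\|_{L^4_tL^\infty_x}\lesssim\eps$. So there is $t_0\in(0,\eps]$ with $\|\bar F(t_0)\|_{L^\infty}\lesssim1$.

Let $\Xi$ be the derivative at $z=0$ of the characteristic flow of $\bar F$ from time $0$ to time $t_0$, without cut-off. Write $\bar B=\curl\mathbf a$ and $\bar E=-\partial_t\mathbf a$. The flow is Hamiltonian in the variables $(x,p+\mathbf a)$. It therefore pulls the form
\[
\Omega_t=\sum_{k=1}^3\mathrm d(p_k+\mathbf a_k(t,x))\wedge\mathrm dx_k
\]
back to $\Omega_0$. The nonzero coefficients of $\Omega_t$ are, up to sign, $1$ and the components of $\bar B(t,x)$. Hence
\[
|B_0(0)|\lesssim(1+\|\bar B(t_0)\|_{L^\infty})|\Xi|^2\lesssim|\Xi|^2.
\]
Since $\det\Xi=1$, we obtain $|\Xi^{-1}|\ge|\Xi|^{1/5}\gtrsim(\eps\log n)^{1/10}$.

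Now fix $n$ and a nonzero radial function $\phi\ge0$ in $C_c^\infty(\R^6)$, supported in the unit ball. For $0<\delta<1$, let $(f^\delta,F^\delta)$ have initial density
\[
f_0^\delta(z)=\eps\delta^{s-3}\phi(z/\delta)
\]
and initial field equal to $\bar F(0)$ plus the Coulomb field of $f_0^\delta$. Fix $1<s_1<\min\{s,2\}$. By \eqref{e:Coulomb}, these data converge to $(0,\bar F(0))$ in $X^{s_1,2}_1$ as $\delta\to0$. They have norm $O(\eps)$ in $X_1^{s,\sigma}$.

The pair $(s_1,2)$ satisfies \eqref{e:range}, and $\|\bar F(t)\|_{H^2}$ is constant. Take $M=\|\bar F(0)\|_{H^2}+1$. Choose $R$ so large that a field of $H^2$ norm at most $M$ keeps trajectories starting in $\{|p|\le1\}$ inside $\{|p|\le R\}$ for unit time. Finitely many applications of Propositions \ref{p:apriori} and \ref{p:conv} show that, for small $\delta$, the solution is smooth on $[0,t_0]$. They also show that its flow $\Phi^\delta=\Phi^\delta_{t_0,0}$ is uniformly bi-Lipschitz and converges in $C^1$ to that of $\bar F$. Therefore
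\[
\delta^{3-s}f^\delta\big(t_0,\Phi^\delta(0)+\delta z\big)\to\eps\,\phi(\Xi^{-1}z)
\]
uniformly, with supports in a fixed ball. This rescaling preserves the $\dot H^s(\R^6)$ norm. By Fatou's lemma on the Fourier side, and since $\widehat\phi$ is radial,
\[
\liminf_{\delta\to0}\|f^\delta(t_0)\|_{\dot H^s}\ge\eps\|\phi\circ\Xi^{-1}\|_{\dot H^s}\gtrsim\eps|\Xi^{-1}|^s.
\]
It remains to take $n$ large and then $\delta$ small.

\subsection{The case $0<s\le1$ and $\sigma\le s+1$}\label{ss:radial}
We use spherical symmetry. Suppose $f_0\in C_c^\infty$ is nonnegative and invariant under $(x,p)\mapsto(Ox,Op)$ for all $O\in O(3)$, and take its Coulomb field as initial field. By uniqueness the symmetry persists, so
\begin{equation}\label{e:radial}
B=0,\qquad E(t,x)=\frac{x}{4\pi|x|^3}\int_{|x'|\le|x|}\rho(t,x')\dd x'.
\end{equation}
In particular,
\[
\|E\|_{L^\infty}\lesssim\|\rho\|_{L^\infty}^{2/3}\|\rho\|_{L^1}^{1/3},\qquad \|\nabla E\|_{L^\infty}\lesssim\|\rho\|_{L^\infty}.
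\]
By the second bound and the continuation criterion, the solution stays smooth while its momentum support is bounded. Along characteristics, $x\times p$ is constant and
\begin{equation}\label{e:virial}
\frac{\mathrm d}{\mathrm dt}|x|^2=\frac{2x\cdot p}{\langle p\rangle},\qquad \frac{\mathrm d}{\mathrm dt}(x\cdot p)\ge x\cdot E\ge0.
\end{equation}

We shall choose $N$ large, then $\eta\le\frac18$ small, and finally $\delta$ small. A point in the plane has zero $H^1$ capacity. So there are $\ell\in(0,\eta)$ and a smooth function $c:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\ell]$ and supported in $[0,\eta]$, with $\int_0^\infty|c'(u)|^2u\dd u\le\eta^2$.

Fix a smooth radial function $\psi:\R^6\to[0,1]$, equal to $1$ for $|z|\le\frac12$ and supported in the unit ball. Fix also a nonzero $O(3)$-invariant function $\phi\ge0$ in $C_c^\infty$, supported in $\{1<|x|<2,\ |p|<1,\ x\cdot p>0\}$. Let
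\[
f_0=f_0^{(1)}+f_0^{(2)},\qquad f_0^{(1)}=N\psi(z)\,c(|x\times p|),\qquad f_0^{(2)}=\eps\delta^{s-3}\phi(z/\delta).
\]
Using polar coordinates for the component of $p$ orthogonal to $x$, we have for $G\ge0$
\[
\int_{|z|\le1}G(|x\times p|)\dd z\lesssim\int_{|x|\le1}\frac{\mathrm dx}{|x|^2}\int_0^\infty G(u)\,u\dd u.
\]
Hence $\|f_0^{(1)}\|_{H^1}\lesssim N\eta$ and $\|f_0^{(1)}\|_{L^1}\lesssim N\eta^2$. By \eqref{e:Coulomb}, the datum has norm $O(\eps)$ in $X_1^{s,\sigma}$ once $N\eta\le\eps$.

Write $f=f^{(1)}+f^{(2)}$, each part being transported by the flow of the full solution. While the momenta are at most $2$, the field generated by $f^{(1)}$ is $O(N\eta^{2/3})$. By \eqref{e:virial}, $|x|$ increases along characteristics in the support of $f^{(2)}$. This part thus stays in $\{|x|\ge\delta\}$. Its mass is $O(\delta^{s+3})$, so its field is $O(\delta)$ by \eqref{e:radial}. For small $\eta$ and $\delta$, a continuity argument shows that the solution is smooth on $[0,\eps]$, with $|E|\le1$ and momenta at most $2$.

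Let $t\le\eps$, $|x|\le\ell$ and $|p|\le\frac18$. The characteristic through $(x,p)$ at time $t$ starts in $\{|z|\le\frac12\}$ and has $|x\times p|\le\ell$. Thus $f^{(1)}(t,x,p)=N$. By \eqref{e:radial}, there is an absolute constant $c_0>0$ such that
\[
x\cdot E(t,x)\ge c_0N|x|^2\qquad(|x|\le\ell,\ 0\le t\le\eps).
\]
Along a characteristic in the support of $f^{(2)}$, put $u=|x|^2$ and $y=x\cdot p$. Then $u(0)\ge\delta^2$ and $y(0)\ge0$. While $u\le\ell^2$ we have $\dot u\ge\frac23y$ and $\dot y\ge c_0Nu$. Let
\[
\Lambda^2=\cosh\big(\eps\sqrt{2c_0N/3}\big),
\]
and suppose $\delta\le\ell/\Lambda$. Comparison with the corresponding linear system, together with the monotonicity of $u$, gives $|x(\eps)|\ge\Lambda\delta$. Since $|x\times p|\le2\delta^2$, the component of $p(\eps)$ orthogonal to $x(\eps)$ has length at most $2\delta/\Lambda$.

Let $h=\max\{f(\eps)-N,0\}$. As $f^{(1)}\le N$, this function is supported in the support of $f^{(2)}(\eps)$. For each $x$, therefore, $h(x,\cdot)$ is supported in a slab of width $4\delta/\Lambda$. The fractional Poincar\'e inequality across the slab gives
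\[
\|h\|_{L^2}\lesssim(\delta/\Lambda)^s\|h\|_{\dot H^s}\le(\delta/\Lambda)^s\|f(\eps)\|_{\dot H^s}.
\]
The last step holds because truncation does not increase the $\dot H^s$ norm when $0<s\le1$. On the other hand, $f^{(1)}\ge0$ and the flow preserves volume. So, for small $\delta$,
\[
\|h\|_{L^2}\ge\delta^s\big\|\max\{\eps\phi-N\delta^{3-s},0\}\big\|_{L^2}\gtrsim\eps\delta^s.
\]
Hence $\|f(\eps)\|_{\dot H^s}\gtrsim\eps\Lambda^s$, which exceeds $\eps^{-1}$ when $N$ is large.

\subsection{The case $\sigma>s+1$}
Choose radial functions $\psi_0,\psi_1\in C_c^\infty(\{|p|<1\})$ such that
\[
|\psi_1|\le\psi_0,\qquad \int\psi_1\dd p=0,\qquad \beta:=\int\psi_1\cos v_1\dd p\ne0.
\]
This is possible because the spherical mean of $\cos v_1$ is $\sin|v|/|v|$, which is not constant. Let $\phi\ge0$ be a nonzero smooth radial function supported in $\{\frac12<|x|<1\}$. For large $\lambda$, take
\[
f_0=\eps\lambda^{-s}\phi(x)\big(\psi_0(p)+\psi_1(p)\cos\lambda|x|\big)
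\]
together with its Coulomb field. The initial charge density is a constant multiple of $\eps\lambda^{-s}\phi$, so the datum has norm $O(\eps)$. By the discussion of \eqref{e:radial}, the solution is smooth on $[0,1]$ with $|E|\le1$.

At time $t_0=1/\lambda$, the characteristic starting from a point $(x,p)$ in the support of $f_0$ has position $X=x+v/\lambda+O(\lambda^{-2})$. Thus
\[
\lambda|X|=\lambda|x|+v\cdot x/|x|+O(\lambda^{-1}).
\]
Let $u_\lambda=\zeta(x)\cos\lambda|x|$, where $\zeta\in C_c^\infty(\R^3\setminus\{0\})$ equals $1$ for $\frac14\le|x|\le2$. By the Riemann--Lebesgue lemma,
\[
\int\rho(t_0)u_\lambda\dd x=\int f_0\cos\lambda|X|\dd z=\eps\lambda^{-s}\bigg(\frac\beta2\int\phi\dd x+o(1)\bigg).
\]
Non-stationary phase shows that $\widehat{u_\lambda}$ is $O(\lambda^{-k})$ on $\{|\xi|\le\lambda/2\}$ for every $k$, so $\|u_\lambda\|_{H^{1-\sigma}}\lesssim\lambda^{1-\sigma}$. Since $\dv E=\rho$,
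\[
\|E(t_0)\|_{H^\sigma}\gtrsim\|\rho(t_0)\|_{H^{\sigma-1}}\gtrsim\eps\lambda^{\sigma-1-s},
\]
which tends to infinity with $\lambda$.

\subsection{The case $\frac32<\sigma<s-1$}
Fix a nonzero smooth $f_0\ge0$, supported in the unit ball of $\R^6$, with $\|f_0\|_{H^s}\le\eps$. Let $\phi\in C_c^\infty(\R^3)$ equal $1$ for $|x|\le3$. As initial field, take the Coulomb field of $f_0$ plus
\[
W^\lambda=\eps\lambda^{-\sigma-1}\big(-\curl(\phi\sin(\lambda x_1)e_3),\ \curl(\phi\sin(\lambda x_1)e_2)\big).
\]
The data have norm $O(\eps)$ in $X_1^{s,\sigma}$. By Theorem \ref{t:wp} with exponents $(\sigma,\sigma)$, the solutions $(f^\lambda,F^\lambda)$ are smooth on an interval $[0,T]$ with $T\le\eps$ independent of $\lambda$. The densities are supported in $\{|x|\le2,\ |p|\le2\}$. We show that $\|f^\lambda\|_{L^\infty_tH^s}$ is unbounded as $\lambda\to\infty$.

Suppose it is bounded. Then all momentum moments of $f^\lambda$ are bounded in $L^\infty_tH^s_x$. By Duhamel's formula, so is $F^\lambda-e^{t\cM}W^\lambda$. The vector $(e_2,e_3)$ lies in the range of $\Pi_-(e_1)$, and so
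\[
e^{t\cM(\lambda e_1+\xi)}(e_2,e_3)=e^{-it(\lambda+\xi_1)}(e_2,e_3)+O(\langle\xi\rangle^2/\lambda).
\]
By Plancherel's theorem, uniformly on $[0,T]$,
\begin{equation}\label{e:packet}
e^{t\cM}W^\lambda=\eps\lambda^{-\sigma}\Big(\phi(x-te_1)\cos\big(\lambda(x_1-t)\big)(e_2,e_3)+O_{L^2}(\lambda^{-1})\Big).
\end{equation}
Note that $\phi(x-te_1)=1$ on the support of $f^\lambda(t)$.

Fix a nonzero $\zeta\ge0$ in $C_c^\infty(0,T)$, and test the momentum balance
\[
\partial_t\int p_2f^\lambda\dd p+\dv_x\int vp_2f^\lambda\dd p=\rho^\lambda E_2^\lambda+(j^\lambda\times B^\lambda)_2
\]
against $\zeta(t)\cos(\lambda(x_1-t))$. A function which is supported in $\{|x|\le2\}$ and bounded in $H^s$ has Fourier transform $O(\langle\xi\rangle^{-s})$. After integration by parts, the left-hand side is therefore $O(\lambda^{1-s})$. Since $H^s(\R^3)$ is an algebra, $F^\lambda-e^{t\cM}W^\lambda$ contributes $O(\lambda^{-s})$ to the right-hand side. By \eqref{e:packet}, the remaining contribution is
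\[
\eps\lambda^{-\sigma}\bigg(\frac12\int_0^T\!\!\int_{\R^3}\zeta(t)\,(\rho^\lambda-j_1^\lambda)\dd x\dd t+o(1)\bigg).
\]
We have $\rho^\lambda-j_1^\lambda\ge(1-2/\sqrt5)\rho^\lambda$, and $\int\rho^\lambda\dd x=\int f_0\dd z>0$. It follows that $\lambda^{-\sigma}=O(\lambda^{1-s})$, contradicting $\sigma<s-1$. This completes the proof of Theorem \ref{t:ip}. \qed

\end{document}
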